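\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\proof}{\par\noindent{\bf Proof: }}
\newcommand{\QED}{\quad\rule{4pt}{8pt}\par\medskip}
\newcommand{\cN}{\mathrel{\mathcal N}}

\title{Generalized Qualitative Probability:\\ Total Preferences and Total Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Lehmann's representation of generalized qualitative probabilities by preferences is extended from two consequences to any pre-ordered set of consequences with a strictly ordered pair. The relations that come from total preferences are characterized. His conjecture that every generalized qualitative probability is an intersection of total ones is shown to hold exactly when there are at most three states. Recognizing such intersections is NP-complete, and no first-order sentence describes them. His second conjecture, on acts with the same distribution, is proved.
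\end{abstract}

\section{INTRODUCTION}

In~\cite{L}, Lehmann weakened the postulates of Savage~\cite{S} to allow for incomparable acts, for events of different orders of magnitude, and for bets whose ranking depends on the prizes. He called the resulting relation on events a {\em generalized qualitative probability} (g.q.p.). His main theorem says that every g.q.p.\ comes from preferences obeying his postulates (Q1)--(Q6). These preferences have only two consequences, and they are in general partial. Three questions remain, and they are answered here.

\begin{itemize}
\item Do richer sets of consequences constrain the g.q.p.? They do not. Theorem~\ref{main} realizes every non-trivial g.q.p.\ over every pre-ordered set of consequences with a strictly ordered pair. The two further postulates considered in~\cite{L}, (Q7) and (R), hold as well.

\item Can the preferences be made total? Since the ranking of bets may depend on the prizes, total preferences may define a partial g.q.p. Theorem~\ref{main} identifies the relations so obtained as certain intersections of total g.q.p.'s. Lehmann conjectured~\cite[Section 5.1]{L} that every g.q.p.\ is the intersection of its total extensions. This is true on at most three states and false on every larger set (Theorem~\ref{four}). There may be no non-trivial total extension at all, even under Savage's partition postulate P6$'$ (Theorem~\ref{fano}). Deciding whether a given finite g.q.p.\ satisfies the conjecture is NP-complete, and no finite list of first-order axioms singles out those that do (Theorem~\ref{np}).

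\item Is (Q7) needed to make acts with the same distribution indifferent? Lehmann conjectured that (Q1)--(Q6) do not suffice~\cite[Section 5.2]{L}. Theorem~\ref{six} confirms this with six states, the least possible number when consequences are totally pre-ordered.
\end{itemize}

The closest earlier work concerns representation by measures. R\'{\i}os Insua~\cite{RI} and Alon and Lehrer~\cite{AL} characterized by a cancellation axiom the partial relations given by a set of probability measures. Harrison-Trainor, Holliday and Icard~\cite{HHI} showed this axiom to be stronger than Scott's. The logic of comparisons given by one measure is not finitely axiomatizable~\cite{IIMM}. Lehmann's conjecture concerns a larger class of relations, since a total g.q.p.\ need not come from a measure~\cite{KPS} and need not even be additive. I know of no earlier resolution of either conjecture.

\section{PREFERENCES AMONG ACTS}

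The definitions are those of~\cite{L}. Events are the subsets of a non-empty set $S$ of states. Acts are the functions from $S$ to a set $F$ of consequences, and a consequence is identified with a constant act. Each event $A$ carries a relation $\leq_A$ on acts, with symmetric part $\sim_A$ and strict part $<_A$. We write $f=_Ag$ if $f$ and $g$ agree on $A$.

The event $A$ is {\em null} if $\leq_A$ relates all pairs of acts. For disjoint $A,B$, we write $A\cN B$ if $\leq_{A\cup B}$ and $\leq_B$ coincide. The act $w_A^{c,d}$ equals $c$ on $A$ and $d$ elsewhere.

\begin{description}
\item[(Q1)] Each $\leq_A$ is transitive.
\item[(Q2)] If $f=_Ag$, then $f\sim_Ag$.
\item[(Q3)] If $A\cap B=\emptyset$, $f\leq_Ag$ and $f\sim_Bg$, then $f\leq_{A\cup B}g$.
\item[(Q4)] If $A\cap B=\emptyset$, $f\leq_{A\cup B}g$ and $f\sim_Bg$, then $f\leq_Ag$ or $A\cN B$.
\item[(Q5)] If $c,d$ are constants, $A$ is not null and $c\leq_Ad$, then $c\leq_Bd$ for all $B$. In this case we write $c\leq d$.
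\item[(Q6)] There are constants with $d<c$.
\end{description}

A {\em preference structure} is a family $(\leq_A)$ that satisfies (Q1)--(Q6) and in which subsets of null events are null. The last property is used in~\cite{L}, for instance in Lemma~13 there, and we make it part of the definition. The structure is {\em total} if every $\leq_A$ is total. Two optional postulates are the following.

\begin{description}
\item[(R)] If $d<c$, $d'<c'$ and $w_A^{c,d}\leq_{A\cup B}w_B^{c,d}$, then $w_A^{c',d'}\leq_{A\cup B}w_B^{c',d'}$.
\item[(Q7)] Let $A,B$ be disjoint subsets of $D$ with $w_A^{c,d}\leq_{A\cup B}w_B^{c,d}$. Suppose $f=_Ad$, $f'=_Ac$, $f'=_{D-A}f$, and $g=_Bd$, $g'=_Bc$, $g'=_{D-B}g$. Then $f\leq_Dg$ implies $f'\leq_Dg'$.
\end{description}

A preference structure {\em defines} a relation on events: $A\leq B$ iff $w_A^{c,d}\leq_{A\cup B}w_B^{c,d}$ for all $d<c$. We need Lemma~11 of~\cite{L} for one pair of prizes at a time.

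\begin{lemma}\label{negl}
If $d<c$ and $A\cap B=\emptyset$, then $A\cN B$ iff $w_{A\cup B}^{c,d}\leq_{A\cup B}w_B^{c,d}$.
\end{lemma}
\proof
The two acts agree on $B$, which gives the ``only if'' part. Conversely, (Q4) gives $A\cN B$ or $c\leq_Ad$. In the second case $A$ is null, by (Q5). Then $h\leq_Bh'$ implies $h\leq_{A\cup B}h'$, by (Q3). The reverse implication follows from (Q4) unless $B\cN A$. But in that case $A\cup B$ is null, and so is $B$.
\QED

\section{CONDITIONING A GENERALIZED QUALITATIVE PROBABILITY}

\begin{definition}
A g.q.p.\ is a reflexive and transitive relation $\leq$ on events such that, for all $A,B$ and all $D$ disjoint from $A\cup B$:
\begin{description}
\item[(G1)] $A\leq B$ implies $A\cup D\leq B\cup D$;
\item[(G2)] $A\cup D\leq B\cup D$ implies $A\leq B$ or $B\cup D\leq D$;
\item[(G3)] $A\cap B=\emptyset$, $A\leq B$ and $A\cup B\leq A$ imply $B\leq\emptyset$;
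\item[(G4)] $\emptyset\leq A$.
\end{description}
It is {\em trivial} if $S\leq\emptyset$. It is {\em standard} if $A<B$ whenever $A$ is a proper subset of $B$.
\end{definition}

By (G1) and (G4), $A\subseteq B$ implies $A\leq B$. The relation defined by a preference structure is a g.q.p.~\cite[Section 3]{L}. It is non-trivial by (Q6), so the trivial g.q.p.\ has to be excluded from any representation theorem.

A pre-order $\preceq$ on events is {\em additive} if $\emptyset\preceq A$ for all $A$, and $A\preceq B\Leftrightarrow A\cup D\preceq B\cup D$ for all $D$ disjoint from $A\cup B$. An additive pre-order is a g.q.p. We describe additive pre-orders by Fishburn's discrete cones~\cite{F}, without requiring totality.

Let $T=\{-1,0,1\}^S$ and $\chi(A,B)=1_B-1_A$. A {\em cone} is a set $C\subseteq T$ that contains all non-negative vectors of $T$, and contains $x+y$ whenever $x,y\in C$ and $x+y\in T$. It is {\em total} if $C\cup-C=T$. Put $C^\circ=C\setminus(-C)$.

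\begin{lemma}\label{cones}
The rule $A\preceq B\Leftrightarrow\chi(A,B)\in C$ is a bijection between additive pre-orders and cones. If $x\in C^\circ$, $y\in C$ and $x+y\in T$, then $x+y\in C^\circ$.
\end{lemma}
\proof
A cone clearly gives an additive pre-order. Conversely, by additivity, whether $A\preceq B$ depends only on $\chi(A,B)$. Let $x,y,x+y\in T$. At each state the numbers $0,x,x+y$ differ pairwise by at most $1$. Subtracting their minimum gives the indicators of events $A,B,D$ with $x=\chi(A,B)$ and $y=\chi(B,D)$. So transitivity gives closure under sums. For the last claim, $-(x+y)\in C$ would give $-x=-(x+y)+y\in C$.
\QED

Fix a g.q.p.\ $\leq$. The negligible parts of an event $E$ form the family
\[
N_E=\{A\subseteq E\mid E\leq E-A\}.
\]
Thus $E\in N_E$ iff $E\leq\emptyset$.

\begin{lemma}\label{ideal}
\begin{enumerate}
\item If $D\subseteq E$, then $N_D\subseteq N_E$. If moreover $D\notin N_E$, every member of $N_E$ contained in $D$ is in $N_D$.
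\item $N_E$ is closed under subsets and finite unions.
\item If $A\subseteq E$ and $A\leq B\in N_E$, then $A\in N_E$.
\end{enumerate}
\end{lemma}
\proof
1. Put $R=E-D$. The inclusion follows by adding $R$, using (G1). Let $A\subseteq D$ be in $N_E$, so that $D\cup R\leq(D-A)\cup R$. By (G2), either $A\in N_D$ or $E-A\leq R$. In the second case $E\leq R$, that is, $D\in N_E$.

2. Closure under subsets is clear. Let $A,B\in N_E$ be disjoint and put $D=E-A$. If $D\notin N_E$, part~1 gives $E\leq D\leq D-B$, as required. If $D\in N_E$, then $E\leq A$ and $A\leq E\leq D$. By (G3), $D\leq\emptyset$. Hence $E\leq\emptyset$, and every subset of $E$ is in $N_E$.

3. By part~2 we may assume $A\cap B=\emptyset$. Suppose $A\notin N_E$. Then $A\cup B\notin N_E$, so $A\cup B\leq A$ by part~1. Now (G3) gives $A\leq B\leq\emptyset$, and (G1) gives $E\leq E-A$, a contradiction.
\QED

In particular, $\leq$ is standard iff $N_S=\{\emptyset\}$. We now condition on $E$:
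\[
A\preceq_EB\quad\mbox{iff}\quad A\cap E\in N_E\ \mbox{ or }\ A\cap E\leq B\cap E.
\]

\begin{lemma}\label{cond}
The relation $\preceq_E$ is an additive pre-order, and it is total if $\leq$ is. Let $C_E$ be its cone, and let $A,B\subseteq E$.
\begin{enumerate}
\item $A\preceq_E\emptyset$ iff $A\in N_E$.
\item If $A\cup B\notin N_E$ or $A\cup B=E$, then $A\preceq_EB$ iff $A\leq B$.
\item Let $E$ be the disjoint union of $A$ and $B$. If $A\in N_E$, then $C_E=C_B$. If $A\notin N_E$ and $\pm x\in C_B$, then $x\in C_E$ iff $x\in C_A$.
\end{enumerate}
\end{lemma}
\proof
Transitivity and part~1 follow from Lemma~\ref{ideal}(3), and totality is clear. For additivity, take $A,B,D\subseteq E$ with $D$ disjoint from $A\cup B$.

Suppose $A\preceq_EB$. If $A\leq B$, apply (G1). If $A\in N_E$, Lemma~\ref{ideal}(1) gives $A\cup D\in N_E$ or $A\cup D\leq D\leq B\cup D$. In all cases $A\cup D\preceq_EB\cup D$.

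Suppose $A\cup D\preceq_EB\cup D$. If $A\cup D\in N_E$, then $A\in N_E$. Otherwise (G2) gives $A\leq B$ or $A\cup D\leq B\cup D\leq D$. In the last case $A\in N_{A\cup D}\subseteq N_E$. In all cases $A\preceq_EB$.

Under either hypothesis of part~2, $A\in N_E$ implies $A\in N_{A\cup B}$, and then $A\leq A\cup B\leq B-A\leq B$. This proves part~2.

For part~3, let $D\subseteq E$. By Lemma~\ref{ideal}(1), on subsets of $D$ the relation $\preceq_D$ is contained in $\preceq_E$, with equality if $D\notin N_E$. Write $x1_E=x1_A+x1_B$. If $A\in N_E$, then $\pm x1_A\in C_E$, so $x\in C_E$ iff $x1_B\in C_E$. This gives $C_E=C_B$ when $B\notin N_E$. When also $B\in N_E$, we have $E\leq\emptyset$ and both cones are $T$. Finally, if $A\notin N_E$ and $\pm x\in C_B$, then $\pm x1_B\in C_E$. So $x\in C_E$ iff $x1_A\in C_E$ iff $x\in C_A$.
\QED

\section{THE REPRESENTATION THEOREM}

\begin{definition}
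An {\em extension} of a g.q.p.\ $\leq$ is a g.q.p.\ $\leq'$ that contains it. It is {\em conservative} if it has the same families $N_E$. It is {\em faithful} if $A<B$ implies $A<'B$.
\end{definition}
Faithful extensions are conservative, since, for $A\subseteq E$, $A\notin N_E$ means $E-A<E$.

Let $F$ be a pre-ordered set with a strictly ordered pair, and let $U$ range over its upward closed subsets. Attach to each $U$ a non-trivial g.q.p.\ $\leq^U$, all of them with the same families $N_E$. Let $C_E^U$ be their cones. For acts $f,g$, put
\[
x_U(f,g)=\chi(f^{-1}(U),g^{-1}(U)).
\]
We use two rules. The first is a qualitative form of stochastic dominance.
\begin{itemize}
\item {\em Dominance}: $f\leq_Eg$ iff $x_U(f,g)\in C_E^U$ for all $U$.
\item {\em Lexicographic rule}, used only when $F$ and all the $\leq^U$ are total. Well-order the sets $U$, and call $U$ a {\em tie} if $\pm x_U(f,g)\in C_E^U$. Then $f\leq_Eg$ iff every $U$ is a tie, or $x_U(f,g)\in C_E^U$ for the first $U$ that is not a tie.
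\end{itemize}

\begin{lemma}\label{rules}
Each rule gives a preference structure that satisfies (Q7) and orders the constants as $F$ does. The lexicographic structure is total.
\end{lemma}
\proof
Totality and (Q2) are clear. Each rule is a test applied to a family $(x_U)$ of vectors, and depends only on their values on $E$. If two families pass and their sum has all its members in $T$, the sum passes. For dominance this is the definition of a cone. For the lexicographic rule, sums of ties are ties, and Lemma~\ref{cones} applies at the first $U$ where one of the two families has no tie. Since $x_U(f,h)=x_U(f,g)+x_U(g,h)$, (Q1) follows.

Let $E$ be the disjoint union of $A$ and $B$, and let $f\sim_Bg$. Under both rules, this means $\pm x_U(f,g)\in C_B^U$ for all $U$. Apply Lemma~\ref{cond}(3). If $A\in N_E$, then $A\cN B$, and so $f\sim_Eg$. If $A\notin N_E$, then $f\leq_Eg$ iff $f\leq_Ag$. This proves (Q3) and (Q4).

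If $E\leq^U\emptyset$, a condition independent of $U$, then all $C_E^U$ equal $T$ and $E$ is null. Otherwise the constant vector $1$ lies in every $(C_E^U)^\circ$. For constants, $x_U(c,d)$ is the constant $1_U(d)-1_U(c)$, so $c\leq_Ed$ iff $c\leq d$ in $F$. This proves (Q5) and (Q6), and shows that subsets of null events are null.

Finally, for any $c,d,A,B$,
\begin{equation}\label{bets}
x_U(w_A^{c,d},w_B^{c,d})=(1_U(c)-1_U(d))\,\chi(A,B).
\end{equation}
Under the hypotheses of (Q7), we have $w_A^{c,d}\leq_Dw_B^{c,d}$ by (Q2) and (Q3). On $D$, the vector $x_U(f',g')$ is the sum of $x_U(f,g)$ and the vector~(\ref{bets}). Hence $f'\leq_Dg'$.
\QED

\begin{theorem}\label{main}
Let $\leq$ be a non-trivial g.q.p.
\begin{enumerate}
\item For every pre-ordered set $F$ with a strictly ordered pair, $\leq$ is defined by a preference structure with consequences $F$ that orders the constants as $F$ does and satisfies (Q7) and (R). If $\leq$ and $F$ are total, the structure may be taken total.
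\item The relation $\leq$ is defined by some total preference structure iff it is the intersection of its conservative total extensions. The structure may then be taken to satisfy (Q7).
\end{enumerate}
\end{theorem}
\proof
1. Apply Lemma~\ref{rules} with every $\leq^U$ equal to $\leq$. If $d<c$, the factor $1_U(c)-1_U(d)$ in~(\ref{bets}) is always $0$ or $1$, and is $1$ for some $U$. So, under either rule, $w_A^{c,d}\leq_{A\cup B}w_B^{c,d}$ iff $A\preceq_{A\cup B}B$. By Lemma~\ref{cond}(2) this means $A\leq B$, whatever the prizes.

2. Let a total structure define $\leq$, and let $d<c$. The acts with values in $\{c,d\}$ form a total preference structure, with the same null events by (Q5). It defines a total g.q.p.\ $\leq^{c,d}$, and $\leq$ is by definition the intersection of these relations. By Lemma~\ref{negl}, for each of them, and hence for $\leq$, a subset $A$ of $E$ is in $N_E$ iff $A\cN(E-A)$. So they are conservative extensions.

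Conversely, let $\leq$ be the intersection of conservative total extensions $\leq^\beta$, indexed by the ordinals $\beta<\kappa$. Let $F$ be the set of ordinals up to and including $\kappa$. Attach $\leq^\beta$ to $U=\{\gamma\in F\mid\gamma>\beta\}$, attach $\leq^0$ to all other $U$, and use the lexicographic rule. If $A\leq B$, then~(\ref{bets}) gives $w_A^{c,d}\leq_{A\cup B}w_B^{c,d}$ for all $d<c$. If $A\not\leq^\beta B$, this comparison fails for $d=\beta$ and $c=\beta+1$, because only one $U$ separates these prizes.
\QED

\section{TOTAL EXTENSIONS}

The word ``extension'' in Lehmann's conjecture may or may not be read as ``faithful extension''. The results below settle both readings. Primes mark the objects attached to an extension $\leq'$, and braces around single states are omitted.

\subsection{THREE STATES AND FOUR}

\begin{lemma}\label{exchange}
Let $\preceq$ be a total additive pre-order and let $A,B,B',D$ be pairwise disjoint. If $B'\cup D\preceq A\cup B$ and $B\cup D\preceq A\cup B'$, then $D\preceq A$.
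\end{lemma}
\proof
By symmetry assume $B\preceq B'$. Then $B'\cup D\preceq A\cup B\preceq A\cup B'$. Cancel $B'$.
\QED

\begin{theorem}\label{four}
If $|S|\leq3$, every g.q.p.\ on $S$ is the intersection of its faithful total extensions. If $|S|\geq4$, some standard g.q.p.\ on $S$ is not an intersection of total g.q.p.'s.
\end{theorem}
\proof
Let $a,b,c,d$ be distinct states. Let $C$ consist of the non-negative vectors of $T$ and of those that equal $1$ at $a$ and at some other state. Two vectors of the second kind never have their sum in $T$, so $C$ is a cone. Its g.q.p.\ is standard, and
\[
\{c,d\}\leq\{a,b\},\quad\{b,d\}\leq\{a,c\},\quad\{b,c\}\leq\{a,d\},\quad d\not\leq a.
\]
Let $\leq'$ be a total extension and $E=\{a,b,c,d\}$. By Lemma~\ref{exchange}, each of $b,c,d$ is $\preceq'_Ea$. If $\{a\}\in N'_E$, all four singletons are in $N'_E$, so $E\leq'\emptyset$ and $d\leq'a$. Otherwise $d\leq'a$ by Lemma~\ref{cond}(2). Thus $d\leq'a$ in every total extension, which proves the second claim.

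For the first claim, suppose first that $\leq$ is standard. It is then equal to $\preceq_S$, hence additive. Given disjoint $A\not\leq B$, we find positive weights $p$ on $S$ that induce a faithful extension with $p(B)<p(A)$. This is immediate for at most two states, so let $S=\{a,b,c\}$. Only the comparisons of a state with another state, or with the other two, need attention.

Suppose some state is at least as plausible as its complement, say $\{b,c\}\leq a$. Then only the comparison of $b$ with $c$ can be undecided. Choose $p(b),p(c)$ to agree with it if it is decided, and as required if it is not. Take $p(a)=p(b)+p(c)$ if $\{b,c\}\sim a$, and $p(a)$ larger otherwise.

Suppose there is no such state. Take nearly equal weights that order the states by a total pre-order preserving their equivalences and strict comparisons. Any such weights give a faithful extension. By Szpilrajn's theorem they handle every pair $A\not\leq B$, except those of the form $a\not\leq\{b,c\}$. In that case $a\not\leq b$ and $a\not\leq c$, so raising $p(a)$ above $p(b)+p(c)$ keeps the extension faithful.

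Now let $\leq$ be neither standard nor trivial; the trivial g.q.p.\ is itself total. Let $N$ be the largest member of $N_S$ and $M=S-N$. Both are non-empty. Let $\leq^N$ and $\leq^M$ be the restrictions of $\leq$ to their subsets. By Lemmas~\ref{ideal} and~\ref{cond}, $\leq^M$ is standard and
\begin{equation}\label{glue}
A\leq B\ \Longleftrightarrow\
\begin{cases}
A\leq^NB&\mbox{if }A\cup B\subseteq N,\\
A\cap M\leq^MB\cap M&\mbox{otherwise.}
\end{cases}
\end{equation}

Conversely, (\ref{glue}) yields a g.q.p.\ from any g.q.p.\ on $N$ and any standard g.q.p.\ on $M$. Indeed, $A\leq B$ always implies $A\cap M\leq^MB\cap M$, so $A\leq B\subseteq N$ implies $A\subseteq N$. Transitivity, (G1) and (G4) follow. The hypotheses of (G3) force $A\cup B\subseteq N$. For (G2), cancel in $M$ if $A\cup B$ meets $M$. If only $D$ meets $M$, then $B\cup D\leq D$. In the remaining case all three events lie in $N$.

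So faithful total extensions of $\leq^N$ and $\leq^M$ combine into one of $\leq$. The claim follows from the standard case and induction on $|S|$.
\QED

Together with Theorem~\ref{main}, this gives the following.

\begin{corollary}
All non-trivial g.q.p.'s on $S$ are defined by total preference structures iff $|S|\leq3$.
\end{corollary}

\subsection{FINE PARTITIONS DO NOT HELP}

Savage's postulate P6$'$ asks that, whenever $A<B$, there be a finite partition of $S$ such that $A\cup E<B$ for each of its cells $E$.

\begin{theorem}\label{fano}
There is a non-trivial additive g.q.p.\ satisfying P6$\,'$ whose only total extension is the trivial one. There is also a standard g.q.p.\ on seven states whose only total extension is the trivial one.
\end{theorem}
\proof
Let $\Pi$ be the Fano plane, $S=\Pi\times\mathbb N$ and $S_i=\{i\}\times\mathbb N$. Let $\mu$ be a finitely additive probability on all subsets of $\mathbb N$ that gives mass $1/n$ to each residue class modulo $n$. An ultrafilter limit of the uniform measures on initial segments will do. For $x\in T$, define $m(x)\in[-1,1]^\Pi$ by $m(x)_i=\int x(i,\cdot)\,d\mu$. The set
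\[
O=\Big\{u\in\mathbb R^\Pi\ \Big|\ \sum_i\min(u_i,36u_i)>0\Big\}
\]
is open, is closed under addition, and contains all non-zero non-negative vectors. For a line $\ell$, let $e_\ell$ equal $3/4$ on $\ell$ and $-1$ elsewhere. Put
\[
\Omega=O\cup\bigcup_\ell(e_\ell+O),\qquad C=\{x\in T\mid m(x)\in\Omega\cup\{0\}\}.
\]

Let $u\in[-1,1]^\Pi$ lie in $e_\ell+O$. The positive coordinates of $u-e_\ell$ sum to less than $9$, so the negative ones sum to more than $-1/4$. Hence $u>1/2$ on $\ell$. In particular $0\notin\Omega$. Any two lines meet, so the sum of two such vectors leaves $[-1,1]^\Pi$. Therefore, if $x,y,x+y\in T$ and $m(x),m(y)\in\Omega$, then $m(x+y)\in\Omega$.

It follows that $C$ is a cone, and that $x\in C^\circ$ iff $m(x)\in\Omega$. Its g.q.p.\ has $\emptyset<S$. Since $\Omega$ is open, P6$'$ holds: partition each $S_i$ by residues modulo a large $n$.

For each line $\ell$, the union of the $S_i$ with $i\in\ell$ is above its complement, since the corresponding vector is $e_\ell+\frac141_\ell$. Let $\leq'$ be a total extension and $\{i,j,k\}$ a line. Lemma~\ref{exchange}, applied to the other two lines through $i$, gives $S_j\cup S_k\preceq'_SS_i$. Symmetrically, $S_i\cup S_k\preceq'_SS_j$. Thus $S_j\cup S_k\preceq'_SS_j$, and so $S_k\in N'_S$. This holds for every $k$, whence $S\leq'\emptyset$.

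This argument uses only unions of the $S_i$. Restricting $\leq$ to these unions gives the example on seven states.
\QED

\subsection{RECOGNIZING INTERSECTIONS OF TOTAL RELATIONS}

In this subsection $S$ is finite, and a g.q.p.\ is given by its full table of $4^{|S|}$ entries. First-order sentences may quantify over events and use $\leq$ and the Boolean operations, as (G1)--(G4) do.

\begin{theorem}\label{np}
Each of the following properties of a g.q.p.\ is NP-complete, and none is expressed on finite g.q.p.'s by a first-order sentence:
\begin{enumerate}
\item[(a)] it is the intersection of its total extensions;
\item[(b)] it is defined by a total preference structure;
\item[(c)] it is the intersection of its faithful total extensions;
\item[(d)] it has a faithful total extension.
\end{enumerate}
Both statements remain true for standard g.q.p.'s.
\end{theorem}

Since the table is exponential in $|S|$, a formula must be encoded with logarithmically many states. We shall decide in advance all comparisons outside a subspace $L$, and write the formula into $L\cap T$. Building orders by breaking the ties in a subspace goes back to~\cite{KPS}; see also~\cite[Section 4]{EGS}.

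For $b\in\mathbb R^k$, put
\[
\hat b=\Big(b_1,\ldots,b_k,\frac{b_1+b_1}2,\ldots,\frac{b_1+b_k}2\Big).
\]
The coordinates of $\hat b$ lie in $\{-1,0,1\}$ iff $b$ lies in $W=\{0\}\cup\{-1,1\}^k$. Take $|S|=16k$, and let $L$ be the space of the vectors
\[
[b^0,b^1,b^2,b^3]=(\hat b^0,\ldots,\hat b^3,-\hat b^0,\ldots,-\hat b^3)
\quad\mbox{with }b^1+b^2+b^3=0.
\]
The {\em labels} are the $2^{k-1}$ vectors of $\{-1,1\}^k$ with first coordinate $1$. For labels $i,j$, put
\begin{gather*}
v_i=[i,0,0,0],\\
y_{j1}=[0,j,-j,0],\quad y_{j2}=[0,0,j,-j],\quad y_{j3}=[0,-j,0,j],\\
Z_{ij}=\{\varepsilon v_i+\eta y_{jt}\mid\varepsilon,\eta\in\{-1,0,1\},\ t=1,2,3\}.
\end{gather*}
Note that $y_{j1}+y_{j2}+y_{j3}=0$. Let $Z=L\cap T$.

\begin{lemma}\label{local}
$Z$ is the union of the $Z_{ij}$. If $x$, $y$ and $x+y$ are in $Z$, some $Z_{ij}$ contains all three.
\end{lemma}
\proof
If three elements of $W$ sum to zero then, by parity, either all vanish, or one vanishes and the other two are opposite. Applied to $b^1,b^2,b^3$, this gives the first claim. Now apply it to each block of $x$, $y$, $-(x+y)$. Block $0$ shows that only one label $i$ occurs. Any two vectors $\pm y_{jt}$ and $\pm y_{j't'}$ are both non-zero in one of the blocks $1,2,3$, so only one label $j$ occurs.
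\QED

Choose rational linear forms $\lambda_0,\ldots,\lambda_r$ with common kernel $L$, where $\lambda_0$ is the sum of the coordinates. Let $\Lambda$ be the set of $x\in T\setminus L$ for which the first non-zero $\lambda_s(x)$ is positive. Suppose $P\subseteq Z$ contains $0$ and is closed under sums that stay in $Z$. Then $\Lambda\cup P$ is a cone. In its g.q.p., $|A|<|B|$ implies $A<B$, so this g.q.p.\ is standard.

Let $\varphi$ be a non-empty conjunction of clauses, each on three distinct variables. Name its variables by distinct labels, and likewise its clauses, with $k=O(\log|\varphi|)$. If the $t$-th literal of clause $j$ has variable $i$ and sign $\sigma\in\{-1,1\}$, put
\[
p_{jt}=\sigma v_i+y_{jt}.
\]
Let $P_\varphi$ consist of $0$ and all the $p_{jt}$. Each $Z_{ij}$ contains at most one non-zero member of $P_\varphi$. By Lemma~\ref{local}, $C_\varphi=\Lambda\cup P_\varphi$ is therefore a cone, and $p_{jt}\in C_\varphi^\circ$. Call its g.q.p.\ $\leq^\varphi$. Its table is computable in time polynomial in $|\varphi|$.

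\begin{lemma}\label{unsat}
If $\varphi$ is unsatisfiable, $\leq^\varphi$ has neither property (a) nor property (d).
\end{lemma}
\proof
Let $\leq'$ be a non-trivial total extension and $K=C'_S$, a total cone containing $C_\varphi$. No event with two or more states is in $N'_S$. Otherwise, by Lemma~\ref{ideal}, all singletons, and then $S$, would be in $N'_S$. Non-zero vectors of $Z$ have at least two non-zero coordinates. So, by Lemma~\ref{cond}(2),
\begin{equation}\label{transfer}
A\leq'B\ \Longleftrightarrow\ \chi(A,B)\in K,\qquad\mbox{whenever }\chi(A,B)\in Z.
\end{equation}
Define a partial assignment $\alpha_K$. Variable $i$ is true if $v_i\in K^\circ$, false if $-v_i\in K^\circ$, and unassigned if $\pm v_i\in K$.

Suppose clause $j$ has no true literal. Then for each of its literals $-\sigma v_i\in K$, and so $y_{jt}=p_{jt}-\sigma v_i\in K$. Each $-y_{jt}$ is the sum of the other two $y$'s, so no $y_{jt}$ is in $K^\circ$. By Lemma~\ref{cones}, neither $p_{jt}$ nor $-\sigma v_i$ is in $K^\circ$. We draw two conclusions.

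First, if $\leq'$ were faithful, (\ref{transfer}) would put every $p_{jt}$ in $K^\circ$, and $\alpha_K$ would satisfy $\varphi$. The trivial extension is not faithful either, so (d) fails.

Second, $\alpha_K$ satisfies every clause in which it assigns a variable; it is {\em autark} in the sense of~\cite{MS}. Suppose every variable were assigned by some $\alpha_K$. List these assignments and give each variable the first value it receives. For each clause, the first assignment that touches it makes one of its literals true, and that value is kept. So $\varphi$ would be satisfiable.

Hence some variable $i$ is never assigned. Write $v_i=\chi(A,B)$. By~(\ref{transfer}), $A\leq'B$ in every non-trivial total extension, and this also holds in the trivial one. Since $v_i\notin C_\varphi$, (a) fails.
\QED

Call $\varphi$ {\em flexible} if, for each clause, every assignment to its three variables that makes at least two of its literals true extends to a satisfying assignment of $\varphi$.

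\begin{lemma}\label{sat}
If $\varphi$ is flexible, $\leq^\varphi$ has property (c).
\end{lemma}
\proof
We build total extensions by three successive choices.
\begin{enumerate}
\item Choose a satisfying assignment $\alpha$, viewed as a map from all labels to $\{-1,1\}$, with $1$ for true.
\item For each label $j$, choose a linear form $\theta_j$ on the plane spanned by the $y_{jt}$, non-zero on each of them. If $j$ is a clause, require $\theta_j(y_{jt})>0$ whenever its $t$-th literal is false. This is possible because at most two literals are false.
\item For each $i,j$, choose $s_{ij}>0$ so that the linear form
\[
\mu_{ij}(\varepsilon v_i+y)=\varepsilon s_{ij}\alpha(i)+\theta_j(y)
\]
is non-zero on $Z_{ij}\setminus\{0\}$, and is positive on the vector $p_{jt}$ of $Z_{ij}$ if there is one. The first demand excludes finitely many values. The second is met by large $s_{ij}$ if the literal is true, and by small $s_{ij}$ if it is false.
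\end{enumerate}
The sign of $\mu_{ij}(z)$ is the same for all $Z_{ij}$ containing $z$, since the only non-zero vectors these sets share are the $\pm v_i$ and $\pm y_{jt}$. Let $P$ be the set of $z\in Z$ of non-negative sign. By Lemma~\ref{local}, $K=\Lambda\cup P$ is a total cone containing $C_\varphi$. As $K\cap-K=\{0\}$, it gives a faithful extension.

Given $x\in T\setminus C_\varphi$, we must make the choices so that $x\notin K$. If $x\notin Z$, any choices will do. Otherwise let $x=\varepsilon v_i+\eta y_{jt}$.

Suppose first that $x\in Z_{ij}$ for a clause $j$ containing the variable $i$. Let $p$ be the non-zero member of $P_\varphi\cap Z_{ij}$. Since $x$ is not a non-negative multiple of $p$, there is a linear form $\mu$, non-zero on $Z_{ij}\setminus\{0\}$, with $\mu(p)>0>\mu(x)$. By flexibility, choose $\alpha$ so that $\alpha(i)$ is the sign of $\mu(v_i)$ and the other two literals of $j$ are true. Let $\theta_j$ be the restriction of $\mu$, and let $s_{ij}=|\mu(v_i)|$. These choices are allowed because $\mu(p)>0$, and they give $\mu_{ij}=\mu$.

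Two cases remain. If $\eta=0$, then $i$ occurs in no clause, and we take $\alpha(i)=-\varepsilon$. If $\eta\neq0$, then $Z_{ij}\cap P_\varphi=\{0\}$. When $j$ is a clause, choose $\alpha$ making all its literals true. We are then free to take $\theta_j(\eta y_{jt})<0$ and $s_{ij}$ small.
\QED

The first step of the next proof is the construction in Gottlob's Symmetry Lemma~\cite{G}.

\begin{lemma}\label{flex}
A 3SAT instance $\psi$ can be transformed in polynomial time into a formula $\varphi$ that is flexible if $\psi$ is satisfiable, and unsatisfiable otherwise.
\end{lemma}
\proof
We may assume that $\psi$ is non-empty and that each clause has one to three literals, on distinct variables. Make seven copies of each variable. In each clause, replace every literal by the disjunction of four of its copies, in all possible ways. An assignment satisfies all these long clauses iff its majority values satisfy $\psi$. So, if $\psi$ is satisfiable, any three copies may be prescribed at will.

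Split each long clause $\ell_1\vee\cdots\vee\ell_n$, with its own new variables $q_t$, into
\[
\ell_1\vee\ell_2\vee q_2,\qquad
\neg q_{t-1}\vee\ell_t\vee q_t\ \ (3\leq t\leq n-2),\qquad
\neg q_{n-2}\vee\ell_{n-1}\vee\ell_n.
\]
Let $\varphi$ be the result. An assignment of the copies extends to one satisfying such a chain iff it satisfies the long clause. So $\varphi$ is satisfiable iff $\psi$ is.

Let $\psi$ be satisfiable, and prescribe values in one short clause, making at least two of its literals true. By prescribing at most three copies in all, we can also make one of $\ell_1,\ell_2$ and one of $\ell_{n-1},\ell_n$ true. The chain is then satisfied by any non-decreasing sequence $(q_t)$, where false precedes true. The prescribed values fit such a sequence, since $q_{t-1}$ true and $q_t$ false would be two false literals. Complete the assignment of the copies so as to satisfy all long clauses, and then complete the other chains.
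\QED

\noindent{\bf Proof of Theorem~\ref{np}: }
Each property is certified by a list of at most $4^{|S|}$ total g.q.p.'s, which can be checked in time polynomial in the table. For (b) this uses Theorem~\ref{main}. So all four are in NP.

For a non-trivial g.q.p., (c) implies (b) and (d), and (b) implies (a). By Lemmas~\ref{unsat}--\ref{flex}, $\leq^\varphi$ has all four properties if $\psi$ is satisfiable, and none otherwise. This proves NP-hardness.

For bits $b_1,\ldots,b_n$, let $\psi$ consist of $\neg u_0$, $\neg u_n$ and, for $1\leq t\leq n$, the two clauses expressing $u_t=u_{t-1}+b_t\pmod2$. It is satisfiable iff $\sum b_t$ is even. Only the signs of literals in $\varphi$ depend on the bits, and those in any one clause depend on at most one bit. So, for fixed $n$, the set $S$ is fixed, there are polynomially many events, and each entry of the table of $\leq^\varphi$ depends on at most one bit.

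Suppose a first-order sentence expressed one of the four properties. Expanding its quantifiers into conjunctions and disjunctions over events would give unbounded fan-in circuits of constant depth and polynomial size for parity. Such circuits do not exist~\cite{A,FSS}.
\QED

\section{FURTHER RESULTS}

\subsection{ACTS WITH THE SAME DISTRIBUTION}

Call acts $f,g$ {\em equidistributed on} $E$ if they take finitely many values on $E$ and $E\cap f^{-1}(c)\sim E\cap g^{-1}(c)$ for every $c$. Theorem~2 of~\cite{L} derives $f\sim_Eg$ from this and (Q1)--(Q7).

\begin{theorem}\label{six}
\begin{enumerate}
\item On six states and three consequences there is a total preference structure, satisfying (R), in which two acts equidistributed on $S$ are strictly ordered. Its g.q.p.\ is given by a probability measure.
\item In any preference structure whose constants are totally pre-ordered, acts equidistributed on an event $E$ with $|E|\leq5$ are indifferent given $E$.
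\end{enumerate}
\end{theorem}
\proof
1. Let $F=\{0,1,2\}$ and $S=\{(i,j)\in F^2\mid i\neq j\}$. Let $f(i,j)=i$, $g(i,j)=j$ and $z_r=1_{f=r}-1_{g=r}$. The only linear relation among the $z_r$ is $z_0+z_1+z_2=0$. Their span consists of the vectors $(a_i-a_j)_{(i,j)}$, so it meets $T$ in $\{0,\pm z_0,\pm z_1,\pm z_2\}$.

The uniform measure is orthogonal to this span. A generic small perturbation within the orthogonal complement gives a strictly positive probability $p$ that is orthogonal to exactly these seven vectors of $T$. Apply the lexicographic rule of Theorem~\ref{main}(1) to the g.q.p.\ of $p$. Two acts are indifferent given $E$ iff they are equidistributed on $E$. Thus $f\sim_Sg$. Since $p$ is additive, (Q4) holds without its second alternative.

Suppose $h\sim_Sf$. Then $1_{f=r}-1_{h=r}$ is one of the seven vectors and is positive only where $f=r$. It is therefore $0$ or $z_r$. These three differences sum to zero, so $h=f$ or $h=g$. Similarly, if $f\sim_Bg$, each $z_r1_B$ is $0$ or $z_r$. These also sum to zero, so $B=\emptyset$ or $B=S$.

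Now delete the single comparison $g\leq_Sf$. As $\{f,g\}$ was a whole indifference class, $\leq_S$ remains a total pre-order, and (Q2) still holds. An instance of (Q3) whose conclusion is the deleted comparison has $B=\emptyset$ or $B=S$, so it has that comparison among its hypotheses. The same is true of the strong form of (Q4), where necessarily $B=\emptyset$. Null events are unchanged. Postulates (Q5), (Q6) and (R), and the g.q.p., involve only acts with at most two values, and are unaffected. Now $f<_Sg$.

2. Put $X_c=\{s\in E\mid f(s)=c\neq g(s)\}$ and $Y_c=\{s\in E\mid g(s)=c\neq f(s)\}$. We use only that $z_c=1_{X_c}-1_{Y_c}$ lies in $C_E\cap-C_E$ for all $c$. Call $c$ {\em active} if $z_c\neq0$, and argue by induction on the number of active values. If there are none, $f=_Eg$.

Otherwise, since the $Y_c$ are disjoint and $|E|\leq5$, either some active $c$ has $|Y_c|\leq1$, or there are just two active values. In both cases there are distinct active $c,d$ such that $f=d$ throughout $Y_c$. Let $f'$ equal $d$ on $X_c$, $c$ on $Y_c$, and $f$ elsewhere.

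We claim that $f'\sim_Ef$. If $X_c\cup Y_c\in N_E$, this follows from Lemma~\ref{negl} and (Q2). Otherwise $X_c\sim Y_c$, by Lemma~\ref{cond}(2). Then $f$ and $f'$ are indifferent given $X_c\cup Y_c$: by the definition of $\leq$ if $c,d$ are strictly ordered, and by (Q5) and (Q3) if $c\sim d$. Now (Q3) gives the claim.

Replacing $f$ by $f'$ changes $z_c$ to $0$ and $z_d$ to $z_c+z_d$, and leaves the others alone. The induction hypothesis gives $f'\sim_Eg$.
\QED

\subsection{THE PREFERENCES FORCED BY A G.Q.P.}

The last result extends Theorem~2 of~\cite{L} from equal distributions to dominance, and shows that nothing more can be derived.

\begin{theorem}
Let $\leq$ be a non-trivial g.q.p., let $F$ be totally pre-ordered with a strictly ordered pair, and let $f,g$ take finitely many values on $E$. The following are equivalent:
\begin{enumerate}
\item $f\leq_Eg$ in every preference structure that satisfies (Q7), defines $\leq$ and orders the constants as $F$ does;
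\item $f^{-1}(U)\preceq_Eg^{-1}(U)$ for every upward closed $U\subseteq F$.
\end{enumerate}
\end{theorem}
\proof
The dominance structure of Theorem~\ref{main} shows that 1 implies 2. Assume 2. By (Q2), (Q3) and (Q5), we may replace indifferent values by one representative and suppose that $f,g$ take their values in $c_0<\cdots<c_n$. Put $f_i=\min(f,c_i)$ and $g_i=\min(g,c_i)$. Then $f_0=g_0$.

Suppose $f_i\leq_Eg_i$. Let $X$ and $Y$ be the subsets of $E$ on which $f$ and $g$, respectively, exceed $c_i$. Put $A=X-Y$ and $B=Y-X$, so that $A\preceq_EB$. Raise $f_i$ on $A$ and $g_i$ on $B$ to $c_{i+1}$. This preserves the comparison. If $A\cup B\in N_E$, it does so by Lemma~\ref{negl}. Otherwise $A\leq B$, and (Q7) applies.

Then raise both acts on $X\cap Y$. By the Sure Thing Principle~\cite[Lemma 5]{L}, changing two acts identically on an event where they agree preserves their comparison. Hence $f_{i+1}\leq_Eg_{i+1}$, and finally $f\leq_Eg$.
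\QED

Two questions are left open. One is the least number of states on which a g.q.p.\ can be non-trivial and have no non-trivial total extension; it lies between four and seven. The other is the complexity of deciding whether a non-trivial, not necessarily faithful, total extension exists.

\end{document}
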